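\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,itemsep=2pt,topsep=3pt}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nom}{\mathbf{Nom}}
\newcommand{\NomG}{\mathbf{Nom}_G}
\newcommand{\Ren}{\mathbf{Ren}}
\newcommand{\names}{\mathbb{A}}
\newcommand{\tl}{\mathbin{\triangleleft}}
\newcommand{\sub}{\mathbin{\diamond}}
\newcommand{\aiso}{\mathbf{a}}
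\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\shp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator*{\colim}{colim}

\title{Exact Criteria for the Substitution Tensor\\ and its Classification over Structured Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lenke, Milius and Urbat gave sufficient conditions for an action on a category to extend to a substitution tensor, and applied them to nominal sets. We replace their conditions by necessary and sufficient ones, which involve neither well-behavedness nor a monoidal structure on the acting category. For actions by tuples we show that coherence is automatic and that the extension is unique. We then treat nominal sets over an arbitrary transitive atom symmetry with least supports, and prove that substitution tensors, defined axiomatically, correspond bijectively to operad structures on the orbits of injective tuples of atoms. There is exactly one tensor over equality atoms, ordered atoms and the random graph, there are exactly two over the random $3$-uniform hypergraph, and there is none over the generic triangle-free graph. We also show that the known tensors on nominal sets and renaming sets fail to be closed at the empty set, and we repair them.
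\end{abstract}

\section{Introduction}

Simultaneous substitution can be described without reference to syntax, as a tensor product whose unit is the object of variables~\cite{fpt99}. Lenke, Milius and Urbat~\cite{lmu26} recently brought this description from presheaves to nominal sets~\cite{gp99}. They start from an action $\tl\colon\V\times\A\to\A$ of a monoidal category of contexts, and obtain a tensor $\sub$ on $\A$ by Kan extension along a functor $J\colon \V\to\A$. Their work leaves two questions open.
\begin{enumerate}
\item \emph{When exactly does the method work?} Their main theorems~\cite[Thms.~4.8, 4.10]{lmu26} give sufficient conditions. They require $J$ to be well-behaved in the sense of~\cite{acu15}, and they produce an associator whose coherence has to be checked separately.
\item \emph{Which kinds of names admit substitution, and in how many ways?} The names in~\cite{lmu26} can only be compared for equality. In automata theory one routinely uses atoms that are ordered, or are the vertices of a graph~\cite{bkl14}. For such atoms the construction via fresh products already violates the unit law.
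\end{enumerate}

\paragraph*{Contributions}
We answer the first question by an exact criterion for monoidality (Theorem~\ref{thm:mon}) and one for closedness (Theorem~\ref{thm:clo}). They contain the two theorems of~\cite{lmu26} and apply to strictly more actions. In particular, for dense $J$ the closedness hypothesis of~\cite{lmu26} makes the rest of well-behavedness unnecessary. Moreover, if a substitution is determined by its components, then no coherence condition needs to be checked, and the monoidal structure is unique (Theorem~\ref{thm:coh}).

Our main result answers the second question for every transitive group $G$ of permutations of an infinite set of atoms that admits least supports. Call a right-closed monoidal structure on nominal $G$-sets a \emph{substitution tensor} if its unit is the set of atoms and substitutions are determined by their components (Definition~\ref{def:tensor}). Theorems~\ref{thm:exist} and~\ref{thm:class} establish a bijection
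\[
\left\{\begin{array}{c}\text{substitution tensors on nominal}\\ \text{$G$-sets, up to isomorphism}\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}\text{operad structures on the orbits of injective}\\ \text{tuples of atoms, compatible with restriction}\end{array}\right\}.
\]
For homogeneous atoms in a binary signature, a tensor therefore exists iff the finite substructures are closed under lexicographic sums, and then it is unique. For finitely bounded homogeneous atoms, the number of tensors is finite and computable.

The result is new even for equality atoms, where it characterizes the tensor of~\cite{lmu26} after one correction. As defined there, that tensor is not right closed (Proposition~\ref{prop:empty}). It becomes so once $X\sub\emptyset$ is redefined to be empty.

\paragraph*{Outline}
Section~\ref{sec:concrete} presents the motivating examples, and Section~\ref{sec:prelim} fixes terminology. The general criteria are given in Section~\ref{sec:general} and the classification in Section~\ref{sec:nominal}. In Section~\ref{sec:taxonomy} we count the tensors over specific atoms. Proofs not given in the main text are in the appendix.

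\paragraph*{Related Work}
The closest work is~\cite{lmu26}, whose results we cite by their numbers in the arXiv version. We take from it the extension formula, the notation $x[\sigma]$, and the idea of building the internal hom from maps that depend on finitely many inputs. Versions of our equations (C1) and (C2) appear in its appendix as sufficient conditions.

Extending biclosed structures along dense functors goes back to Day~\cite{day72,day07}. Lack and Street~\cite{ls15} prove a one-sided reflection theorem for skew monoidal categories. The principle behind Theorem~\ref{thm:clo}, that internal homs should lie in a reflective subcategory, comes from these works. In contrast to~\cite{ls15}, we assume no tensor on an ambient category. Szlach\'anyi~\cite{sz17} and Proch\'azkov\'a~\cite{pr25} obtain skew monoidal structures from actions when $J$ has an adjoint, which we do not require.

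The tensors we construct are modelled on the composition of species~\cite{j81,k05}. Operads whose restriction maps come from a single nullary operation are the unitary operads of Fresse~\cite{fr17}. Among recent papers, Fujii et al.~\cite{ftmh26} study operads over substructural contexts, and Bayeh, Fu and Selinger~\cite{bfs26} lift monoidal structures on nominal sets to slice categories. We know of no earlier construction of substitution tensors over structured atoms, and of no earlier classification.

\section{Substitution, Concretely}\label{sec:concrete}

Over equality atoms $\names$, the tensor $X\sub Y$ of~\cite{lmu26} consists of expressions $x[\sigma]$, where $x\in X$ and $\sigma\colon\supp x\to Y$ has values with pairwise disjoint supports. The atoms of $x$ are bound, that is, $(gx)[\sigma]=x[\sigma g]$ for every permutation $g$. Two phenomena guide our development.

\paragraph*{Structured Atoms.}
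Over the atoms $(\mathbb Q,<)$, let $X=\{(s,t)\mid s<t\}$. With the definition above, $X\sub\names$ is the set of all pairs of distinct atoms. It has two orbits, so it is not isomorphic to $X$. The remedy is to demand that the support of $\sigma(s)$ lies entirely below that of $\sigma(t)$ whenever $s<t$. Over a graph one can likewise join the two supports completely or not at all, according to whether $s$ and $t$ are adjacent. This recipe fails for the generic triangle-free graph, since substituting an edge for an endpoint of an edge creates a triangle. We will see that no other recipe works there either.

\paragraph*{The Empty Set.}
In~\cite[Thms.~6.13, 6.23]{lmu26} the tensors on nominal sets ($\Nom$) and renaming sets ($\Ren$) are stated to be right closed. This fails at one object.

\begin{prop}\label{prop:empty}
For the tensors of~\cite{lmu26} on $\Nom$ and $\Ren$, the functor $(-)\sub\emptyset$ has no right adjoint.
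\end{prop}
\begin{proof}
We have $\names\sub\emptyset=\emptyset$. On the other hand $1\sub\emptyset\cong 1$, because the element of $1$ has empty support and so admits the empty substitution. Hence $(-)\sub\emptyset$ sends the epimorphism $\names\to1$ to $\emptyset\to1$, which is not an epimorphism.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Density.}
Let $J\colon\V\to\A$ be a functor from a small to a cocomplete, locally small category. A presheaf $\V^\op\to\Set$ is a \emph{nerve} if it is isomorphic to $\nu X=\A(J-,X)$ for some $X$. The functor $J$ is \emph{dense} if $\nu$ is fully faithful. Equivalently, for every $X$ the morphisms $JV\to X$ form a colimit cocone over the comma category $J\downarrow X$.

\paragraph*{Monoidal Categories.}
We use constraints $\alpha\colon(X\sub Y)\sub Z\to X\sub(Y\sub Z)$, $\lambda\colon U\sub Y\to Y$ and $\rho\colon X\sub U\to X$. The pentagon and triangle axioms imply~\cite{k64}
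\begin{equation}\label{eq:kelly}
\lambda_{X\sub Y}\cdot\alpha_{U,X,Y}=\lambda_X\sub Y\qquad\text{and}\qquad\lambda_U=\rho_U.
\end{equation}
The structure is \emph{right closed} if every $(-)\sub Y$ has a right adjoint. Two monoidal structures on one category are \emph{isomorphic} if the identity functor can be made strong monoidal between them.

\paragraph*{Nominal Sets.}
Let $G$ be a group of permutations of a set $\names$, and let $G_S$ be the pointwise stabilizer of $S\subseteq\names$. The set $S$ \emph{supports} an element $x$ of a $G$-set if $G_S$ fixes $x$. A $G$-set is \emph{nominal} if each element has a finite support. Nominal sets and equivariant maps form a category $\NomG$, with colimits and finite limits computed in $\Set$. A nominal set is \emph{discrete} if $G$ acts trivially, and $X/G$ is the discrete set of orbits of $X$.

\begin{asm}\label{asm}
The set $\names$ is infinite, $G$ is transitive, and $G$ \emph{admits least supports}~\cite{bkl14}: in every nominal set, the intersection of two finite supports of an element supports it.
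\end{asm}

We write $\supp x$ for the least finite support. Then $\supp(gx)=g\supp x$, and equivariant maps do not enlarge supports.

\begin{lem}\label{lem:supp}
A finite set $R\subseteq\names$ has least support $R$. Consequently, $\supp s=\{s\}$ for every atom $s$, and the identity is the only equivariant map $\names\to\names$.
\end{lem}
\begin{proof}
Let $S=\supp R\subseteq R$. The finite set $R\setminus S$ is supported by $S$ and by itself, hence by $\emptyset$. Since $G$ is transitive and $\names$ is infinite, it is empty.
\end{proof}

\section{Monoidal Structures from Pre-Actions}\label{sec:general}

Of the data of an action, only the unit is needed.

\begin{defn}[Pre-action]
Let $\V$ be a small category with an object $I$, and let $\A$ be a cocomplete, locally small category with an object $U$. A \emph{pre-action} is a functor $\tl\colon\V\times\A\to\A$ with a natural isomorphism $\ell_Y\colon I\tl Y\to Y$. It is \emph{separated} if for all $V$ and $Y$ the \emph{projections}
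\[\pi_v=\ell_Y\cdot(v\tl Y)\colon V\tl Y\to Y\qquad(v\colon V\to I)\]
are jointly monic. We put $JV=V\tl U$.
\end{defn}

\begin{constr}[$J$-extension~\cite{lmu26}]
For $X,Y\in\A$ let
\begin{equation}\label{eq:ext}
X\sub Y=\int^{V}\A(JV,X)\cdot(V\tl Y)=\colim_{f\colon JV\to X}V\tl Y,
\end{equation}
with coprojections $\kappa_f\colon V\tl Y\to X\sub Y$. They satisfy $(h\sub k)\cdot\kappa_f=\kappa_{h\cdot f}\cdot(V\tl k)$. Define natural transformations
\[\gamma=\kappa_{\id}\colon V\tl Y\to JV\sub Y\qquad\text{and}\qquad\rho\colon X\sub U\to X,\quad\rho\cdot\kappa_f=f.\]
Thus $\kappa_f=(f\sub Y)\cdot\gamma$, and $\rho$ is invertible iff $J$ is dense. If $\gamma$ is invertible, then so is $\kappa_{\ell_U}\colon I\tl Y\to U\sub Y$, and we put $\lambda_Y=\ell_Y\cdot\kappa_{\ell_U}^{-1}$.
\end{constr}

\begin{defn}[Monoidal extension]
A pre-action has a \emph{monoidal extension} $\alpha$ if $\gamma$ and $\rho$ are invertible and $(\A,\sub,U,\alpha,\lambda,\rho)$ is a monoidal category. A \emph{strength} is an isomorphism
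\[\aiso_{V,X,Y}\colon(V\tl X)\sub Y\to V\tl(X\sub Y)\]
natural in all three variables. No equations are imposed on it.
\end{defn}

Well-behavedness is replaced by the following two conditions.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item $J$ is dense and $\gamma$ is invertible.
\item Every functor $(-)\sub Z$ preserves the colimits~\eqref{eq:ext}.
\end{enumerate}

\begin{thm}[Monoidality]\label{thm:mon}
If a pre-action has a monoidal extension, then \textup{(M1)} and \textup{(M2)} hold. Conversely, under \textup{(M1)} and \textup{(M2)} the equations
\begin{equation}\label{eq:alpha}
\alpha_{X,Y,Z}\cdot(\kappa_f\sub Z)=\kappa_f\cdot\aiso_{V,Y,Z}\qquad(f\colon JV\to X)
\end{equation}
define a bijection between natural isomorphisms $\alpha$ and strengths $\aiso$. Moreover, $\alpha$ is a monoidal extension if and only if
\begin{align}
(V\tl\lambda_Y)\cdot\aiso_{V,U,Y}\cdot\gamma&=\id,\tag{C1}\\
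\aiso_{V,X,Y\sub Z}\cdot\alpha_{V\tl X,Y,Z}&=(V\tl\alpha_{X,Y,Z})\cdot\aiso_{V,X\sub Y,Z}\cdot(\aiso_{V,X,Y}\sub Z).\tag{C2}
\end{align}
\end{thm}

\begin{thm}[Closedness]\label{thm:clo}
Let $J$ be dense. For each $Y\in\A$ the following are equivalent:
\begin{enumerate}
\item The presheaf $\A((-)\tl Y,Z)$ is a nerve for every $Z$.
\item The functor $(-)\sub Y$ has a right adjoint, and $\gamma\colon V\tl Y\to JV\sub Y$ is invertible for all $V$.
\end{enumerate}
In particular, if \textup{(1)} holds for all $Y$, then \textup{(M1)} and \textup{(M2)} hold.
\end{thm}

For separated pre-actions, the coherence equations can be dropped.

\begin{thm}[Automatic coherence]\label{thm:coh}
A separated pre-action that satisfies \textup{(M1)} and \textup{(M2)} and admits some strength has exactly one monoidal extension. The strength corresponding to it is determined by
\begin{equation}\label{eq:normal}
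\pi_v\cdot\aiso_{V,X,Y}=\pi_v\sub Y\qquad(v\colon V\to I).
\end{equation}
\end{thm}

The three theorems combine as follows.

\begin{cor}\label{cor:crit}
A separated pre-action has a right-closed monoidal extension if and only if $J$ is dense, all presheaves $\A((-)\tl Y,Z)$ are nerves, and a strength exists. The extension is then unique.
\end{cor}

\begin{rem}
In~\cite[Thm.~4.8]{lmu26} the functor $J$ is assumed to be \emph{well-behaved}: it is fully faithful and dense, and $\nu$ preserves the colimits~\eqref{eq:ext}. Full faithfulness makes $\gamma$ invertible, which gives (M1). The functor $(-)\sub Z$ is $\nu$ followed by the cocontinuous functor $F\mapsto\int^V FV\cdot(V\tl Z)$, which gives (M2). So that theorem follows from Theorem~\ref{thm:mon}, with the unit $JI\cong U$. Likewise, \cite[Thm.~4.10]{lmu26} is a special case of (1)$\Rightarrow$(2) in Theorem~\ref{thm:clo}.
\end{rem}

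\begin{expl}[Well-behavedness is not necessary]
Let $\A$ be the lattice of ideals of $U=\mathbb Q[x,y,z,t]$, and let the monoidal poset $\V$ of principal ideals act by multiplication. Then $\sub$ is the product of ideals, which is a right-closed monoidal extension. Take $X=(x,y)$, $Y=(z,t)$ and $r=xz+yt\in XY$. If $\A((r),-)$ preserved~\eqref{eq:ext}, then $r\in wY$ for some $w\in X$. This is impossible because $r$ is irreducible.
\end{expl}

\begin{expl}[A strength need not be coherent]
Let $\mathbb B$ be the groupoid of finite sets, and let $\mathbb B^\op$ act on species $[\mathbb B,\Set]$ by powers for Day convolution, so that $J$ is the Yoneda embedding. Composition of species is a monoidal extension; let $\aiso$ be its strength. Let $\tau_V$ be the transposition if $|V|=2$, and the identity otherwise. Then $\tau$ is natural, so $(\tau_V\tl(X\sub Y))\cdot\aiso$ is a strength. It satisfies~\eqref{eq:normal} but violates (C1) at $Y=U$.
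\end{expl}

\begin{expl}[Renaming sets]
Let $\V=\mathbb F^\op$, where $\mathbb F$ is the category of finite sets. Let it act on $\Ren$ by $A\tl Y=Y^A$ for $Y\neq\emptyset$ and by $A\tl\emptyset=\emptyset$, also when $A=\emptyset$. This pre-action is separated. The functor $JA=\names^A$ is dense, and its nerves are the functors $\mathbb F\to\Set$ preserving intersections (\cite{gh08}, see \cite[Sec.~6.3]{lmu26}).

For $A,B\subseteq C$, the restriction maps between $C\tl Y$, $A\tl Y$, $B\tl Y$ and $(A\cap B)\tl Y$ form a pushout of sets. Hence $\Ren((-)\tl Y,Z)$ is a nerve, and $(-)\sub Y$ is cocontinuous by Theorem~\ref{thm:clo}. For $Y\ne\emptyset$ this functor preserves finite products of the objects $\names^A$. By density and distributivity of products over colimits, it preserves all finite products. This gives a strength, both sides being empty if $X$ or $Y$ is.

By Corollary~\ref{cor:crit}, the tensor of~\cite{lmu26} on $\Ren$ becomes right-closed monoidal after setting $X\sub\emptyset=\emptyset$.
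\end{expl}

\section{Substitution over Structured Atoms}\label{sec:nominal}

Throughout this section $G$ satisfies Assumption~\ref{asm}.

\subsection{Shapes and Substitution Tensors}

\begin{nota}
Finite index sets are taken from the hereditarily finite sets over $\names$, so that they form a set. A \emph{shape} on a finite set $A$ is a $G$-orbit of injections $A\to\names$, and $P(A)$ is the set of these shapes. We write $\shp u$ for the orbit of an injection $u$, and $\shp S$ for the orbit of the inclusion of a finite set $S\subseteq\names$.

An injection $j\colon A'\to A$ restricts $p\in P(A)$ to $pj=\{uj\mid u\in p\}\in P(A')$. If $j$ is an inclusion we write $p|_{A'}$. Let $\V$ be the category of shapes, with one morphism $p\to pj$ for each injection $j$. Its object $I$ is the unique shape on a fixed singleton, which we identify with $\names$. Each shape $p\in P(A)$ is a nominal set, with projections $\pi_i\colon p\to\names$ for $i\in A$.
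\end{nota}

Whatever the tensor $\bullet$ is, an element of $p\bullet Y$ should be a substitution of elements of $Y$ for the variables of a context of shape $p$. We only ask that it be determined by its values.

\begin{defn}[Substitution tensor]\label{def:tensor}
A \emph{substitution tensor} on $\NomG$ is a right-closed monoidal structure $\bullet$ with unit $\names$ such that the map
\[e=\big(\lambda_Y\cdot(\pi_i\bullet Y)\big)_{i\in A}\colon\ p\bullet Y\to Y^A\]
is injective for every finite set $A$ (possibly empty), every $p\in P(A)$ and every $Y$.
\end{defn}

\begin{rem}
The definition mentions neither freshness nor which substitutions are allowed. It also explains why we take $G$ transitive. If $\names=\names_1+\names_2$ with non-empty invariant summands, then $1\cong\names_1\bullet1+\names_2\bullet1$. But each $\names_i\bullet 1$ is non-empty, since it receives a map from $\names_i\bullet\names\cong\names_i$.
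\end{rem}

\begin{defn}[Tuple action]
A \emph{tuple action} is a subfunctor $p\tl Y\subseteq Y^A$ of the functor $\V\times\NomG\to\NomG$, $(p\in P(A),Y)\mapsto Y^A$, such that $I\tl Y=Y$ and $p\tl\names=p$.
\end{defn}

A tuple action is a separated pre-action with $U=\names$ and $Jp=p$. Its extension has an elementary description, which generalizes~\cite[Thm.~6.8]{lmu26}. For $g\in G$ and a map $\sigma$ defined on a set of atoms, $\sigma g$ denotes the suitably restricted composite.

\begin{lem}\label{lem:desc}
Every tuple action satisfies \textup{(M1)}, and
\begin{equation}\label{eq:desc}
X\sub Y\cong\{(x,\sigma)\mid x\in X,\ \sigma\in\shp{\supp x}\tl Y\}/{\sim},\qquad(gx,\sigma)\sim(x,\sigma g).
\end{equation}
Writing $x[\sigma]$ for the class of $(x,\sigma)$, we have
\[g(x[\sigma])=x[g\sigma],\qquad (h\sub k)(x[\sigma])=h(x)[k\sigma|_{\supp h(x)}],\qquad\supp x[\sigma]=\bigcup_{s\in\supp x}\supp\sigma_s.\]
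\end{lem}

\begin{prop}\label{prop:tuple}
Taking the images of the maps $e$ is a bijection between isomorphism classes of substitution tensors and tuple actions that have a right-closed monoidal extension.
\end{prop}

\subsection{Substitution Tensors from Composition Laws}

\begin{defn}[Composition law]
A \emph{composition law} assigns to shapes $p\in P(A)$ and $q_i\in P(B_i)$, $i\in A$, a shape $p[q_i]_{i}\in P(B)$ on $B=\coprod_{i\in A}B_i$. Up to the canonical bijections between coproducts, it satisfies:
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item $(p[q_i]_{i\in A})\,k=(pj)[q_{j(i)}k_{i}]_{i\in A'}$ for all injections $j\colon A'\to A$ and $k_i\colon B_i'\to B_{j(i)}$, where $k\colon\coprod_{i\in A'}B'_i\to B$ is the induced injection.
\item $p[I]_{i\in A}=p$ and $I[q]=q$.
\item $(p[q_i]_{i\in A})[r_b]_{b\in B}=p[\,q_i[r_b]_{b\in B_i}]_{i\in A}$.
\end{enumerate}
\end{defn}

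In other words, a composition law is a symmetric operad structure on $P$ in which restriction is composition with the unique nullary operation.

\begin{constr}\label{constr:law}
Fix a composition law. A family $(S_i)_{i\in A}$ of finite sets of atoms is \emph{in position} $p\in P(A)$ if the map $\coprod_iS_i\to\names$ induced by the inclusions lies in $p[\shp{S_i}]_i$. In particular, the $S_i$ are then pairwise disjoint. Put $p\tl\emptyset=\emptyset$ for every $p$, and
\[p\tl Y=\{\sigma\in Y^A\mid(\supp\sigma_i)_{i\in A}\text{ is in position }p\}\qquad\text{for }Y\ne\emptyset.\]
\end{constr}

\begin{thm}[Existence]\label{thm:exist}
For every composition law, Construction~\ref{constr:law} is a tuple action, and~\eqref{eq:desc} is a substitution tensor. Its internal hom is the directed union
\[Y\multimap Z=\colim_{S\subseteq\names\text{ finite}}\NomG(\shp S\tl Y,Z),\qquad\text{with action }(gf)(\sigma)=f(\sigma g).\]
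\end{thm}

\subsection{The Classification}

\begin{thm}[Classification]\label{thm:class}
Every substitution tensor on $\NomG$ is isomorphic to the tensor of exactly one composition law.
\end{thm}
\begin{proof}[Proof sketch]
Associativity with the terminal object in the last place shows that the orbit of a substitution is determined by the orbits of its components. Associativity with a discrete set in the last place, together with least supports, shows that every combination of orbits occurs. Hence exactly one orbit of substitutions of shape $p$ has components in the given shapes $q_i$. This orbit is $p[q_i]_i$. The full proof is in the appendix.
\end{proof}

For equality atoms every $P(A)$ is a singleton, and being in position means being pairwise disjoint. We obtain:

\begin{cor}
Up to isomorphism, $\Nom$ has exactly one substitution tensor. It agrees with the tensor $X\sub Y$ of~\cite{lmu26} for $Y\neq\emptyset$, and it satisfies $X\sub\emptyset=\emptyset$.
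\end{cor}

It is pointed out in~\cite[Sec.~8]{lmu26} that this tensor is affine: terms substituted for different variables cannot share names. The corollary shows that Definition~\ref{def:tensor} forces this restriction.

\section{Atoms and Tensors: A Taxonomy}\label{sec:taxonomy}

Now let $\names$ be a countably infinite relational structure that is \emph{homogeneous}, meaning that isomorphisms between finite substructures extend to automorphisms. Let $G$ be its automorphism group, assumed transitive. The \emph{age} of $\names$ is the class of finite structures that embed into it. By homogeneity, $P(A)$ is the set of members of the age with carrier $A$.

In a \emph{binary} signature, where all arities are at most two, the \emph{lexicographic sum} of structures $q_i$ along $p$ lives on $\coprod_iB_i$. It induces $q_i$ on $B_i$, and for $i\neq i'$ it relates points of $B_i$ and $B_{i'}$ as $p$ relates $i$ and $i'$. The \emph{free amalgam} of two structures over a common substructure is their union, disjoint outside that substructure, with no further related tuples.

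The following lemma supplies least supports for our examples. Its second case is a form of the known weak elimination of imaginaries under free amalgamation, see~\cite{co17}.

\begin{lem}\label{lem:least}
The group $G$ admits least supports if the signature is binary and the age is closed under lexicographic sums, or if the age is closed under free amalgams.
\end{lem}

\begin{thm}[Binary atoms]\label{thm:binary}
Suppose that the signature is binary and $G$ admits least supports. Then $\NomG$ has a substitution tensor iff the age is closed under lexicographic sums. In this case the tensor is unique up to isomorphism.
\end{thm}
\begin{proof}
By (L1) and (L2), every composition law agrees with the lexicographic sum on all subsets of size at most two, and hence equals it. Conversely, lexicographic sums satisfy (L1)--(L3). Apply Theorems~\ref{thm:exist} and~\ref{thm:class}.
\end{proof}

Uniqueness fails in higher arity.

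\begin{prop}\label{prop:hyper}
For $k\geq3$, nominal sets over the random $k$-uniform hypergraph have exactly two substitution tensors up to isomorphism.
\end{prop}

The structure $\names$ is \emph{finitely bounded} if its signature is finite and, for some finite set $\mathcal F$ of finite structures, its age consists of the finite structures into which no member of $\mathcal F$ embeds.

\begin{thm}[Finitely bounded atoms]\label{thm:bounded}
If $\names$ is finitely bounded and $G$ admits least supports, then the number of isomorphism classes of substitution tensors on $\NomG$ is finite, and it is computable from the signature and $\mathcal F$.
\end{thm}

The table summarizes our examples. All of them admit least supports by Lemma~\ref{lem:least}. For the fourth row, note that replacing a vertex of $K_{n-1}$ by an edge produces $K_n$.
\begin{center}
\begin{tabular}{lcl}
Atoms & Tensors & Composition law\\\hline
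pure set & 1 & disjoint union\\
$(\mathbb Q,<)$ & 1 & ordered sum\\
random graph, generic tournament, generic poset & 1 & lexicographic sum\\
generic $K_n$-free graph, $n\ge3$ & 0 & none\\
random $k$-uniform hypergraph, $k\geq3$ & 2 & see Proposition~\ref{prop:hyper}
\end{tabular}
\end{center}

\section{Conclusion and Future Work}

We have determined exactly when a pre-action extends to a monoidal or a right-closed monoidal structure, and we have classified the substitution tensors on nominal sets over all transitive atom symmetries with least supports.

The classification uses both least supports and the injectivity condition of Definition~\ref{def:tensor}. It therefore says nothing about atoms carrying a non-trivial invariant equivalence relation, or about arbitrary closed monoidal structures on nominal sets. These are natural next cases. Another direction is initial semantics for binding signatures over structured atoms, for instance for calculi without exchange over $(\mathbb Q,<)$.

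\appendix
\section{Details for Section~\ref{sec:general}}

\subsection*{Proof of Theorem~\ref{thm:mon}}

\emph{Necessity.} A monoidal extension satisfies (M1) by definition. Given (M1) and any natural isomorphism $\alpha$, put
\[\aiso_{V,Y,Z}=\gamma^{-1}\cdot\alpha_{JV,Y,Z}\cdot(\gamma\sub Z).\]
This is a strength, and it is the only one satisfying~\eqref{eq:alpha} for $f=\id$. Since $\kappa_f=(f\sub Y)\cdot\gamma$, naturality of $\alpha$ gives~\eqref{eq:alpha} for all $f$. This equation exhibits the cocone $(\kappa_f\sub Z)_f$ as isomorphic to the colimit cocone of $X\sub(Y\sub Z)$. So (M2) holds.

\medskip\noindent\emph{The bijection.} Assume (M1) and (M2), and let $\aiso$ be a strength. It is an isomorphism between two diagrams over $J\downarrow X$, whose colimits are $(X\sub Y)\sub Z$ and $X\sub(Y\sub Z)$. Hence there is a unique $\alpha$ satisfying~\eqref{eq:alpha}, and it is invertible. Its naturality follows from that of $\aiso$ by precomposing with the jointly epic family $(\kappa_f\sub Z)_f$. The two uniqueness statements show that the constructions are mutually inverse.

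\medskip\noindent\emph{Triangle.} Precomposing $(X\sub\lambda_Y)\cdot\alpha_{X,U,Y}=\rho_X\sub Y$ with the jointly epic family $(\kappa_f\sub Y)_f$ gives the equivalent equations
\[(f\sub Y)\cdot\gamma\cdot(V\tl\lambda_Y)\cdot\aiso_{V,U,Y}=f\sub Y.\]
As $\gamma$ is invertible, they follow from (C1), and for $f=\id$ they imply (C1).

\medskip\noindent\emph{Pentagon.} For $f\colon JV\to W$ let $d_f=(\kappa_f\sub Y)\sub Z$, where $\kappa_f\colon V\tl X\to W\sub X$. By~\eqref{eq:alpha},
\[(\alpha_{W,X,Y}\sub Z)\cdot d_f=(\kappa_f\sub Z)\cdot(\aiso_{V,X,Y}\sub Z).\]
So the $d_f$ are jointly epic, by (M2) for the colimit $W\sub(X\sub Y)$. Using~\eqref{eq:alpha} and naturality, the two sides of the pentagon become
\begin{align*}
\alpha_{W,X,Y\sub Z}\cdot\alpha_{W\sub X,Y,Z}\cdot d_f&=\kappa_f\cdot\aiso_{V,X,Y\sub Z}\cdot\alpha_{V\tl X,Y,Z},\\
(W\sub\alpha)\cdot\alpha_{W,X\sub Y,Z}\cdot(\alpha\sub Z)\cdot d_f&=\kappa_f\cdot(V\tl\alpha)\cdot\aiso_{V,X\sub Y,Z}\cdot(\aiso_{V,X,Y}\sub Z).
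\end{align*}
Thus (C2) implies the pentagon. For the converse take $f=\id$ and cancel $\kappa_\id=\gamma$.\qed

\subsection*{Proof of Theorem~\ref{thm:clo}}

By~\eqref{eq:ext}, morphisms $h\colon X\sub Y\to Z$ correspond to natural transformations $\nu X\to\A((-)\tl Y,Z)$, via $f\mapsto h\cdot\kappa_f$.

Assume (1), and let $\theta\colon\nu W\cong\A((-)\tl Y,Z)$. Since $\nu$ is fully faithful, we get a bijection $\A(X,W)\cong\A(X\sub Y,Z)$ natural in $X$. It sends $k$ to the morphism $h$ with $h\cdot\kappa_f=\theta(k\cdot f)$. So $(-)\sub Y$ has a right adjoint. For $X=JV$ we have $h\cdot\gamma=\theta(k)$. Hence precomposition with $\gamma$ is a bijection $\A(JV\sub Y,Z)\to\A(V\tl Y,Z)$ for every $Z$, and $\gamma$ is invertible.

Conversely, assume (2) and let $R$ be the right adjoint. Then $\A(V\tl Y,Z)\cong\A(JV\sub Y,Z)\cong\A(JV,RZ)$ naturally in $V$.

The last claim holds because left adjoints preserve colimits.\qed

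\subsection*{Proof of Theorem~\ref{thm:coh}}

\emph{Normalization.} Let $\aiso'$ be any strength. Then $\theta=\ell\cdot\aiso'_{I,X,Y}\cdot(\ell^{-1}\sub Y)$ is a natural automorphism of $X\sub Y$, so $\aiso=(V\tl\theta^{-1})\cdot\aiso'$ is a strength. By naturality of $\pi_v$ and $\aiso'$,
\[\pi_v\cdot\aiso=\theta^{-1}\cdot\ell\cdot\aiso'_{I,X,Y}\cdot((v\tl X)\sub Y)=(\ell\sub Y)\cdot((v\tl X)\sub Y)=\pi_v\sub Y.\]
Thus $\aiso$ satisfies~\eqref{eq:normal}.

\medskip\noindent\emph{Coherence.} By separation it suffices to verify (C1) and (C2) after composing with each $\pi_v$. For (C1), note that $\pi_v\colon JV\to U$ equals $\ell_U\cdot Jv$. Hence
\[\pi_v\cdot(V\tl\lambda)\cdot\aiso\cdot\gamma=\lambda\cdot(\pi_v\sub Y)\cdot\gamma=\lambda\cdot\kappa_{\ell_U}\cdot(v\tl Y)=\pi_v.\]
For (C2), equation~\eqref{eq:normal} turns the two sides into
\[(\pi_v\sub(Y\sub Z))\cdot\alpha_{V\tl X,Y,Z}\qquad\text{and}\qquad\alpha_{X,Y,Z}\cdot((\pi_v\sub Y)\sub Z),\]
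and these agree by naturality of $\alpha$.

\medskip\noindent\emph{Uniqueness.} Let $\aiso$ be the strength of any monoidal extension. Precomposing the first equation of~\eqref{eq:kelly} with $\kappa_{\ell_U}\sub Y$ gives $\ell\cdot\aiso_{I,X,Y}=\ell\sub Y$. Naturality in $V$ then gives~\eqref{eq:normal}, which determines $\aiso$ by separation.\qed

\section{Details for Section~\ref{sec:nominal}}

\subsection*{Proof of Lemma~\ref{lem:desc}}

Every shape is isomorphic in $\V$ to some $\shp S$. The morphisms $\shp S\to\shp{S'}$ are the restrictions $S'\to S$ of those $g\in G$ with $gS'\subseteq S$. Evaluation at the inclusion identifies $\NomG(\shp S,X)$ with the set of elements supported by $S$, and the morphism given by $g$ then acts by $x\mapsto gx$.

So~\eqref{eq:ext} is the set of triples $(S,x,\sigma)$ with $\supp x\subseteq S$ and $\sigma\in\shp S\tl Y$, modulo
\[(S,gx,\sigma)\sim(S',x,\sigma g)\qquad\text{whenever }\supp x\subseteq S'\text{ and }gS'\subseteq S.\]
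The map $(S,x,\sigma)\mapsto x[\sigma|_{\supp x}]$ respects this relation, and $x[\sigma]\mapsto(\supp x,x,\sigma)$ induces its inverse. This proves~\eqref{eq:desc} and the first two formulas.

The set $R=\bigcup_s\supp\sigma_s$ supports $x[\sigma]$. The map $x[\sigma]\mapsto R$ is well-defined and equivariant, so $R=\supp R\subseteq\supp x[\sigma]$ by Lemma~\ref{lem:supp}.

Finally, $\gamma\colon p\tl Y\to p\sub Y$ has the inverse $u[\sigma]\mapsto\sigma u$. Every element of $X\sub\names$ has the form $x[g|_{\supp x}]=(gx)[\iota]$ with $\iota$ an inclusion, and $\rho$ sends it to $gx$. So $\rho$ is bijective and $J$ is dense.\qed

\subsection*{Proof of Proposition~\ref{prop:tuple}}

Let $\bullet$ be a substitution tensor, and let $p\tl Y$ be the image of $e$. This is a subfunctor because $e$ is natural in $p$ and $Y$. For $p=I$ we have $e=\lambda$, so $I\tl Y=Y$. For $Y=\names$, the equation $\lambda_\names=\rho_\names$ and naturality of $\rho$ show that $e$ is $\rho_p$ followed by the inclusion $p\subseteq\names^A$. So $p\tl\names=p$, and $\tl$ is a tuple action.

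Define a natural map $\varphi\colon X\sub Y\to X\bullet Y$ by $\varphi\cdot\kappa_f=(f\bullet Y)\cdot e^{-1}$. It is invertible because $J$ is dense and $(-)\bullet Y$ preserves colimits. The two descriptions of $e$ just given show that $\varphi$ commutes with both unitors. Transporting the associator along $\varphi$ therefore yields a right-closed monoidal extension of $\tl$ that is isomorphic to $\bullet$. By the uniqueness in Theorem~\ref{thm:coh}, tensors with the same tuple action are isomorphic.

Conversely, an isomorphism of substitution tensors is the identity on the unit, by Lemma~\ref{lem:supp}. It thus commutes with $\lambda$ and with $e$, so the two tuple actions coincide.

Finally, suppose that a tuple action has a right-closed monoidal extension. Then $e\cdot\gamma$ is the inclusion $p\tl Y\subseteq Y^A$. So the extension is a substitution tensor, and it gives back the same tuple action.\qed

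\subsection*{Proof of Theorem~\ref{thm:exist}}

We write $[v_i]_i\colon\coprod_iB_i\to\names$ for the cotuple of maps $v_i\colon B_i\to\names$. If the $v_i$ are injective, then (L1) for bijections shows that their images are in position $p$ iff $[v_i]_i\in p[\shp{v_i}]_i$.

\begin{lem}\label{lem:pos}
Let $p\in P(A)$, and let $(S_i)_{i\in A}$ be finite sets of atoms.
\begin{enumerate}
\item If $(S_i)$ is in position $p$, then so are $(gS_i)$ for $g\in G$ and every family of subsets $S_i'\subseteq S_i$. Moreover, $(S_{j(i)})_{i\in A'}$ is in position $pj$ for every injection $j\colon A'\to A$.
\item If $(S_i)$ and $(g_iS_i)$ are both in position $p$, then some $g\in G$ agrees with $g_i$ on $S_i$ for all $i$.
\item Let $A'\subseteq A$, possibly empty, and let $(S_i)_{i\in A'}$ be in position $p|_{A'}$. Then there are $g_i\in G$, with $g_i=\id$ for $i\in A'$, such that $(g_iS_i)_{i\in A}$ is in position $p$.
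\item Let $(S_i)$ be in position $p$, with union $S$. Let $(R_s)_{s\in S}$ be finite sets of atoms, and put $\bar R_i=\bigcup_{s\in S_i}R_s$. Then $(R_s)_{s\in S}$ is in position $\shp S$ iff each $(R_s)_{s\in S_i}$ is in position $\shp{S_i}$ and $(\bar R_i)_{i\in A}$ is in position $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This follows from (L1).

(2) The cotuple of the inclusions and the cotuple of the maps $g_i|_{S_i}$ lie in the same orbit $p[\shp{S_i}]_i$.

(3) Pick an element of $p[\shp{S_i}]_i$. By (L1) and (L2), its restriction to the $i$th summand lies in $\shp{S_i}$, so it equals $g_i|_{S_i}$ for some $g_i$. Then $(g_iS_i)$ is in position $p$. By (1) and (2), some $g$ agrees with $g_i$ on $S_i$ for all $i\in A'$. Replace $g_i$ by $g^{-1}g_i$ for $i\notin A'$, and by $\id$ for $i\in A'$.

(4) By (1), either side implies that each $(R_s)_{s\in S_i}$ is in position $\shp{S_i}$, so assume this. Identifying disjoint unions with coproducts, we have $\shp{\bar R_i}=\shp{S_i}[\shp{R_s}]_{s\in S_i}$ and $\shp S=p[\shp{S_i}]_i$. The two conditions now say that the map $\coprod_sR_s\to\names$ lies in $(p[\shp{S_i}]_i)[\shp{R_s}]_s$ and in $p[\shp{S_i}[\shp{R_s}]_{s\in S_i}]_i$, respectively. These shapes are equal by (L3).
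\end{proof}

By Lemma~\ref{lem:pos}(1) and (L2), Construction~\ref{constr:law} is a tuple action. The clause for $\emptyset$ does not affect functoriality, since no non-empty set maps to $\emptyset$. By Lemma~\ref{lem:desc}, Corollary~\ref{cor:crit} and Proposition~\ref{prop:tuple}, it remains to find a strength and to verify the nerve condition. Below, (2)--(4) refer to Lemma~\ref{lem:pos}.

\medskip\noindent\emph{Strength.} If $X$ or $Y$ is empty, then both $(p\tl X)\sub Y$ and $p\tl(X\sub Y)$ are empty. Otherwise $X\sub Y\neq\emptyset$ by (3). For $\xi\in p\tl X$ put $S_i=\supp\xi_i$ and $S=\bigcup_iS_i=\supp\xi$, and define
\begin{equation}\label{eq:strength}
\aiso(\xi[\sigma])=\big(\xi_i[\sigma|_{S_i}]\big)_{i\in A}.
\end{equation}
The components of this map are the maps $\pi_i\sub Y$, so it is well-defined, equivariant and natural. It lands in $p\tl(X\sub Y)$ by (4) for $R_s=\supp\sigma_s$ and the support formula of Lemma~\ref{lem:desc}.

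For surjectivity, let $(x_i[\sigma^i])_i\in p\tl(X\sub Y)$. By (3) we can choose the representatives so that $(\supp x_i)_i$ is in position $p$. Then $\xi=(x_i)_i$ lies in $p\tl X$. By (4), the union $\sigma$ of the maps $\sigma^i$ lies in $\shp S\tl Y$. So $\xi[\sigma]$ is a preimage.

For injectivity, let $\aiso(\xi[\sigma])=\aiso(\xi'[\sigma'])$. There are $g_i\in G$ with $\xi_i'=g_i\xi_i$ and $\sigma|_{S_i}=\sigma'g_i|_{S_i}$. By (2), a single $g$ agrees with each $g_i$ on $S_i$. Then $\xi'=g\xi$ and $\sigma=\sigma'g$, so $\xi[\sigma]=\xi'[\sigma']$.

\medskip\noindent\emph{Nerves.} For $Y=\emptyset$, the presheaf $\NomG((-)\tl Y,Z)$ is the nerve of $1=\emptyset\multimap Z$. Let $Y\neq\emptyset$. For $S\subseteq T$, the restriction $\shp T\tl Y\to\shp S\tl Y$ is surjective by (3). So $W=Y\multimap Z$ is the directed union of the sets $W_S=\NomG(\shp S\tl Y,Z)$. An element $g\in G$ maps $W_S$ to $W_{gS}$, and $S$ supports every element of $W_S$. Hence $W$ is nominal.

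We claim that every element of $W$ supported by $S$ lies in $W_S$. This gives $\NomG(\shp S,W)\cong W_S$. The isomorphism is natural, because the morphism of $\V$ given by $g$ acts on both sides by $f\mapsto gf$. So the claim completes the proof.

By removing one atom at a time, it suffices to treat $f\in W_T$ supported by $S$, where $T=S\cup\{t\}$ and $t\notin S$. Write elements of $\shp T\tl Y$ as pairs $(\sigma,y)$ with $\sigma\in\shp S\tl Y$. Given two such pairs $(\sigma,y)$ and $(\sigma,y')$, we must show that $f(\sigma,y)=f(\sigma,y')$.

Since $S$ does not support $t$, there is $g\in G_S$ with $t'=gt\neq t$. By (3), $\sigma$ extends to some $\delta\in\shp{T\cup\{t'\}}\tl Y$ with $\delta_t\in Gy$ and $\delta_{t'}\in Gy'$. Evaluating $f=gf$ at $\delta$ gives
\[z:=f(\sigma,\delta_t)=f(\sigma,\delta_{t'}).\]
Put $R=\supp\sigma$. Both $R\cup\supp\delta_t$ and $R\cup\supp\delta_{t'}$ support $z$. The supports of $\delta_t$ and $\delta_{t'}$ are disjoint, so $R$ supports $z$. By (2) there are $h,h'\in G_R$ with $h\delta_t=y$ and $h'\delta_{t'}=y'$. Therefore $f(\sigma,y)=hz=z=h'z=f(\sigma,y')$.\qed

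\subsection*{Proof of Theorem~\ref{thm:class}}

Let $\tl$ be a tuple action with a right-closed monoidal extension. By Proposition~\ref{prop:tuple}, we must show that it arises from a unique composition law. By Theorem~\ref{thm:coh} and Lemma~\ref{lem:desc}, its strength is given by~\eqref{eq:strength}. Throughout, $p\in P(A)$.

\medskip\noindent\emph{Step 1: Restrictions are surjective, and $p\tl Y=\emptyset$ iff $Y=\emptyset$.}
The map $p\to pj$ is an epimorphism, and the left adjoint $(-)\sub Y$ preserves it. Since $\gamma$ is invertible, $p\tl Y\to pj\tl Y$ is surjective. Let $0$ be the shape on the empty set. Both $p\tl Y$ and $Y=I\tl Y$ surject onto $0\tl Y$, which gives the second claim.

\medskip\noindent\emph{Step 2: The map $G\xi\mapsto(G\xi_i)_{i\in A}$ is a bijection $(p\tl X)/G\to p\tl(X/G)$.}
By Step 1, every $q\tl1$ is a singleton. So~\eqref{eq:desc} gives $X\sub1\cong X/G$, and the stated map is $\aiso_{p,X,1}$.

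\medskip\noindent\emph{Step 3: $p\tl K=K^A$ for every non-empty discrete $K$.}
We first show that, for discrete $K$ and $L$,
\begin{equation}\label{eq:pair}
c\in p\tl K\ \text{ and }\ d\in p\tl L\quad\text{imply}\quad(c,d)\in p\tl(K\times L).
\end{equation}
We have $(K\times\names)/G\cong K$, so Step 2 yields $u\colon A\to\names$ with $(c,u)\in p\tl(K\times\names)$. Projecting to $\names$ gives $u\in p\tl\names=p$. The support of $(c,u)$ is the image $S$ of $u$, and $du^{-1}\in\shp S\tl L$. Apply $\aiso$ to $(c,u)[du^{-1}]$, and then apply componentwise the equivariant map
\[(K\times\names)\sub L\to K\times L,\qquad(k,s)[\sigma]\mapsto(k,\sigma_s).\]
The result is $(c,d)$, which proves~\eqref{eq:pair}.

For atoms $s,t$, choose a finite $S$ containing both, and write $s\approx t$ if $c_s=c_t$ for all $c\in\shp S\tl2$. By Step 1 this does not depend on $S$. So $\approx$ is a $G$-invariant equivalence relation.

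Suppose that $s\approx t$ for some $s\neq t$. Their common class is a subset of $\names$ supported by $\{s\}$ and by $\{t\}$, hence by $\emptyset$. By transitivity of $G$ it is all of $\names$. Then $(-)\sub2$ sends the two projections $\names\times\names\rightrightarrows\names$ to equal maps. Since it preserves their coequalizer $\names\to1$, we get $1\sub2\cong\names\sub2\cong2$. But $1\sub 2\cong0\tl2\subseteq2^\emptyset$ has at most one element. This contradiction shows that $\approx$ is equality.

Hence any two distinct elements of $A$ are separated by some member of $p\tl2$. By~\eqref{eq:pair} and Step 1, there is an injective $c\in p\tl2^n$ for some $n$. Every map $A\to K$ has the form $hc$ for some $h\colon2^n\to K$, so it lies in $p\tl K$.

\medskip
Steps 2 and 3 together say:
\begin{equation}\label{eq:star}
\text{for $X\ne\emptyset$ and any orbits $O_i\subseteq X$, the set $(p\tl X)\cap\textstyle\prod_{i\in A}O_i$ is a single orbit.}
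\end{equation}

\noindent\emph{Step 4: Let $\xi\in p\tl X$ and $Y\neq\emptyset$, and let $h_i\colon G\xi_i\to Y$ be equivariant maps. Then $(h_i\xi_i)_i\in p\tl Y$.}
For $A=\emptyset$ this follows from Step 1. Otherwise put $N=\coprod_{i\in A}G\xi_i$. By~\eqref{eq:star} there is $\omega\in p\tl N$ with $\omega_i$ in the $i$th summand. Its image under the map $N\to X$ given by the inclusions lies in the orbit of $\xi$, again by~\eqref{eq:star}. After moving $\omega$ by an element of $G$, this image is $\xi$. Now apply the map $N\to Y$ with components $h_i$ to $\omega$.

\medskip\noindent\emph{Step 5: The composition law.}
Let $Q$ be the coproduct of all shapes, that is, the nominal set of all injections from finite index sets to $\names$. For $q_i\in P(B_i)$ define
\begin{equation}\label{eq:law}
p[q_i]_i=\{[v_i]_i\mid(v_i)_i\in p\tl Q\text{ and }v_i\in q_i\text{ for all }i\}.
\end{equation}
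By~\eqref{eq:star} this is a single orbit of maps $B=\coprod_iB_i\to\names$.

These maps are injective. Indeed, let $i\neq i'$, $b\in B_i$ and $b'\in B_{i'}$. Restrict $(v_i)_i$ to $\{i,i'\}$, and apply Step 4 to the evaluations at $b$ and $b'$. This shows that $(v_i(b),v_{i'}(b'))$ lies in $p|_{\{i,i'\}}\tl\names=p|_{\{i,i'\}}$, so its entries are distinct. Hence $p[q_i]_i$ is a shape.

Each axiom equates two orbits, so it suffices to find a common element. For (L1), restrict $(v_i)_i$ along $j$ and apply Step 4 to the maps $v\mapsto vk_i$. Axiom (L2) follows from $p=p\tl\names\subseteq p\tl Q$ and from $I\tl Q=Q$.

For (L3), define an equivariant map $\mu\colon Q\sub Q\to Q$ by sending $u[\sigma]$ to the cotuple of the family $\sigma u\in\shp u\tl Q$. This cotuple is injective, as just shown. Choose $\xi=(v_i)_i\in p\tl Q$ with $v_i\in q_i$, and put $v=[v_i]_i$ and $m=\shp v=p[q_i]_i$. Choose $w\in m\tl Q$ with $w_b\in r_b$ for all $b\in B$. Then $[w_b]_{b\in B}\in m[r_b]_b$.

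The support of $\xi$ is the image of $v$, so $\xi[wv^{-1}]\in(p\tl Q)\sub Q$. Applying $\aiso$ and then $p\tl\mu$ gives
\[\big([w_b]_{b\in B_i}\big)_{i\in A}\in p\tl Q.\]
Since $m|_{B_i}=q_i$, we have $w|_{B_i}\in q_i\tl Q$, so the $i$th component lies in $q_i[r_b]_{b\in B_i}$. Hence $[w_b]_{b\in B}$ also lies in $p[q_i[r_b]_{b\in B_i}]_i$. This proves (L3).

\medskip\noindent\emph{Step 6: The law induces $\tl$.}
Let $\tl'$ be the tuple action obtained from~\eqref{eq:law} by Construction~\ref{constr:law}. By Step 1 it agrees with $\tl$ at $\emptyset$. Let $Y\ne\emptyset$, $\sigma\in p\tl'Y$ and $S_i=\supp\sigma_i$. By~\eqref{eq:law}, the family of inclusions $S_i\to\names$ lies in $p\tl Q$. Step 4 for the maps $\shp{S_i}\to Y$, $g|_{S_i}\mapsto g\sigma_i$, gives $\sigma\in p\tl Y$. So $p\tl'Y\subseteq p\tl Y$.

By Lemma~\ref{lem:pos}(3), the invariant set $p\tl'Y$ meets every product $\prod_iO_i$ of orbits of $Y$. By~\eqref{eq:star}, the inclusion is therefore an equality.

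\medskip\noindent\emph{Step 7: Uniqueness.}
Suppose that $\tl$ is induced by some composition law. The support of $v_i\in Q$ is its image, so $(v_i)_i\in p\tl Q$ iff $[v_i]_i\in p[\shp{v_i}]_i$. Hence that law is given by~\eqref{eq:law}.\qed

\section{Details for Section~\ref{sec:taxonomy}}

\subsection*{Proof of Lemma~\ref{lem:least}}

Let the finite sets $S\cup\{s\}$ and $T$ support $x$, where $s\notin S\cup T$. It suffices to show that $S$ supports $x$, since the atoms outside $T$ can then be removed from any finite support one at a time. On $\Omega=G_Ss$ define $\varphi(gs)=gx$ for $g\in G_S$. This map is well-defined and $G_S$-equivariant, and we must show that it is constant.

Call $t\in\Omega$ a \emph{twin} if $t=khs$ for some $h\in G_{S\cup T}$ and $k\in G_{S\cup\{s\}}$. Then $\varphi(t)=khx=x$. By homogeneity, $t\ne s$ is a twin as soon as the age contains an extension of $S\cup T\cup\{s\}$ by a point that has the quantifier-free type of $s$ over $S\cup T$ and that of $t$ over $S\cup\{s\}$.

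In the binary case, such an extension is the lexicographic sum that replaces $s$ in $S\cup T\cup\{s\}$ by the structure $\{s,t\}$. So every $t\in\Omega$ is a twin.

In the second case, call distinct $t,t'\in\Omega$ \emph{free} if $S\cup\{t,t'\}$ is the free amalgam of $S\cup\{t\}$ and $S\cup\{t'\}$ over $S$. If $s$ and $t$ are free, then the free amalgam of two copies of $S\cup T\cup\{s\}$ over $S\cup T$ shows that $t$ is a twin. By equivariance, $\varphi$ takes equal values on every free pair. Given any $t,t'\in\Omega$, freely amalgamate $S\cup\{t,t'\}$ with a copy of $S\cup\{s\}$ over $S$. This yields $t''\in\Omega$ that is free with both $t$ and $t'$. So $\varphi(t)=\varphi(t')$.\qed

\subsection*{Proof of Proposition~\ref{prop:hyper}}

The age is the class of all finite $k$-uniform hypergraphs, so Lemma~\ref{lem:least} applies. We count composition laws.

By (L1), a law is determined by the cases in which $|B|=k$ and all $B_i$ are non-empty. The cases $|A|=1$ and $|A|=k$ are fixed by (L2). In the remaining cases, call the partition $(B_i)_i$ \emph{proper}. Then $A$ and all $B_i$ have fewer than $k$ points, so they carry unique shapes. The law thus amounts to one bit for each proper partition, saying whether $B$ is an edge, and this bit is invariant under bijections.

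If one proper partition refines another, then (L3) says that their bits agree. Every proper partition is refined by one with block sizes $2,1,\dots,1$, and the latter is proper since $k\geq3$. So all bits agree, and there are at most two laws.

For existence, declare a $k$-subset of $\coprod_iB_i$ to be an edge iff it is an edge of some $q_i$ or projects bijectively onto an edge of $p$. Axioms (L1) and (L2) are immediate. On both sides of (L3), the edges are the edges of the $r_b$ together with the $k$-sets that project bijectively onto an edge of some $q_i$ or of $p$. So this is a law, and all its bits are $0$. Conjugating it by complementation of hypergraphs gives a law all of whose bits are $1$.\qed

\subsection*{Proof of Theorem~\ref{thm:bounded}}

Let $n\geq1$ bound the arities of the signature and the sizes of the members of $\mathcal F$. A \emph{truncated law} defines $p[q_i]_i$ whenever $|A|,|B|\leq n$, and satisfies those instances of (L1)--(L3) in which all index sets have at most $n$ elements. By invariance under bijections, it is given by a finite table subject to finitely many equations. So there are finitely many truncated laws, and they can be enumerated effectively. By Theorems~\ref{thm:exist} and~\ref{thm:class}, it suffices to show that each extends uniquely to a composition law.

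Let $p\in P(A)$ and $q_i\in P(B_i)$ be arbitrary. For $C\subseteq B$ with $|C|\le n$, let $A_C$ be the image of $C$ in $A$, and put
\[m_C=(p|_{A_C})[\,q_i|_{C\cap B_i}]_{i\in A_C}.\]
By the truncated (L1), $m_C|_{C'}=m_{C'}$ for $C'\subseteq C$. Since all arities are at most $n$, there is a unique structure $m$ on $B$ with $m|_C=m_C$ for all such $C$. Each $m_C$ lies in the age, so no member of $\mathcal F$ embeds into $m$. Hence $m\in P(B)$.

By (L1), any extension must put $p[q_i]_i=m$. This definition agrees with the truncated law, and it satisfies (L1), as one sees by restricting to subsets of size at most $n$ and using the truncated (L1). Finally, (L2) and (L3) can be checked on subsets of size at most $n$, where (L1) reduces them to their truncated versions.\qed

\end{document}
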